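# Multipole Surface Modes and a 1/R Law for d-Hole Scattering in the Pump–Probe Spectra of Metal Nanoparticles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of d-hole scattering by surface collective modes on the absorption of a noble-metal nanoparticle is studied with all multipoles included. Earlier theory kept only the dipole mode of a sphere of radius $R$ and found a correction of order $R^{-3}$ that disappears at zero temperature. It is shown that, in the resonant interband model underlying that theory, the full correction is of order $1/R$ and survives at zero temperature. For a sphere, upper and lower bounds proportional to $1/R$ hold on every frequency interval and to all orders in the coupling. The same law holds for the differential absorption under an explicit condition on the electron distributions. An upper bound is obtained for any smooth convex particle. The coefficient of $1/R$ is calculated to first order in the hole self-energy, with an error bound that is uniform in size.

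## I. Introduction

The surface plasmon (SP) dominates the optical spectrum of a small metal particle [1]. In Cu and Au it lies near the onset of transitions from the d band to the Fermi level. A pump pulse that heats the electrons changes the Pauli blocking of these transitions, and a delayed probe records the resulting change of the SP line [2].

Shahbazyan and Perakis identified a size-dependent many-body contribution to this signal [3,4]. The d-hole created by the probe can be filled by a conduction electron, with emission of an SP. They obtained the screened interaction for all multipoles of a sphere, but kept only the dipole in the interband problem. The dipole field is uniform, so only vertical transitions occur. The resulting rate is proportional to $R^{-3}$ and to the thermal occupation of the final state. It was inserted self-consistently into the absorption coefficient, without an estimate of the omitted modes or vertex corrections.

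Other size effects have been studied extensively. These include Landau damping [5,6], its influence on the transient spectrum [7], and the faster electron thermalization in small particles [8]. Confined fields are known to drive nonvertical transitions [9], and plasmon-enhanced electronic Raman scattering has been used to explain light emission by gold [10]. For molecules in a single cavity mode, virtual Raman processes correct the linear spectrum at order $1/N$, with $N$ the number of molecules [11]. That mechanism is the closest analog of the one considered here.

In this paper we show that the dipole restriction changes the power of $R$. The probe excites only the dipole mode, but the d-hole can emit any surface mode. Each contributes at order $R^{-3}$ or less, and the number of modes below a fixed wave vector grows as $R^2$. That surface excitations give effects proportional to the surface area is an old idea [12]. We prove that these contributions neither cancel in the absorption nor are removed by higher orders, and we calculate their sum.

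Section II defines the model. In Section III we derive an exact expression for the many-body correction and bound the error of its leading term. Section IV sums over the surface modes. In Section V we establish the $1/R$ law for the absorption and the differential absorption. Section VI gives explicit formulas and estimates, and Section VII summarizes the results and their limits.

## II. Basic relations

We set $\hbar=k_B=1$. Spheres with dielectric function $\epsilon(\omega)$, occupying a small volume fraction $p_0$ in a medium $\epsilon_m$, have the absorption coefficient [1]

$$
\alpha(\omega)=-9p_0\,\epsilon_m^{3/2}\,\frac{\omega}{c}\,{\rm Im}\frac1{\epsilon_s(\omega)},\qquad \epsilon_s=\epsilon+2\epsilon_m . \tag{1}
$$

Inside a smooth particle of any shape, the fields $\mathbf e_n(\mathbf r)$ of the quasistatic surface modes are gradients of harmonic functions [13]. We choose them real and orthonormal in the particle volume $V$. For a sphere, $\mathbf e_{LM}=\nabla(r^LY_{LM})/\sqrt{LR^{2L+1}}$, with real spherical harmonics.

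We treat the resonant interband transitions microscopically and linearize the remaining part, $\epsilon_b$, of the dielectric function. For a sphere,

$$
\epsilon_b(\omega)+\frac{L+1}{L}\epsilon_m=\xi\,(\omega-\omega_L+i\gamma_L),\qquad \omega_L=\omega_\infty-\frac{\epsilon_m}{\xi L}, \tag{2}
$$

where $\omega_\infty$ is the plasmon frequency of a flat surface. The width $\gamma_L=\gamma(L/R)$ may be any continuous function of $L/R$, so it can include Landau damping. We keep the modes with $L\le q_cR$, where the cutoff $q_c>0$ is fixed and may be infinite. For every shape we assume that all widths are at least $\gamma>0$.

The conduction electrons have mass $m$ and move inside hard walls. Their real eigenfunctions $\psi_j$, where $j$ includes spin, have energies $E_j\le W=K^2/2m$. As in Ref. [3], the d band is flat, with energy $E^d$, so its holes can be labeled by position. Three hole orbitals, combined into a vector $\mathbf h^\dagger_\sigma(\mathbf r)$, give an isotropic interband dipole moment $d$. The Hamiltonian is

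$$
\begin{aligned}
H={}&\sum_n(\omega_n-i\gamma_n)a_n^\dagger a_n+\sum_jE_jc_j^\dagger c_j-(E^d+i\Gamma)N_h\\
&+g\sum_{n\sigma}\int d\mathbf r\,\big[a_n\,\mathbf e_n(\mathbf r)\cdot\mathbf h_\sigma^\dagger(\mathbf r)\,\psi_\sigma^\dagger(\mathbf r)+{\rm h.c.}\big].
\end{aligned}\tag{3}
$$

Here $\psi_\sigma$ is the conduction field, $N_h$ is the number of d-holes, $\Gamma>0$ is their intrinsic width, and $g^2=4\pi d^2/\xi$. The imaginary terms represent decay into empty reservoirs.

When the probe arrives there are no plasmons or d-holes, and the conduction levels are occupied independently with probabilities $f_j=f(E_j)$. The function $f$ is piecewise continuous and is frozen during the probe. It need not be thermal.

The probe drives a real normalized combination $u$ of the modes, and the absorption is proportional to $-\omega\,{\rm Im}D(\omega)$, where $D$ is the retarded propagator of $u$. For a sphere, $\mathbf u=\hat{\mathbf z}/\sqrt V$ and $1/\epsilon_s=D/\xi$.

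We introduce the hole propagator and the matrix elements

$$
G(\omega)=\frac1{\omega+E^d+i\Gamma},\qquad v^{nm}_{jl}=\langle j|\mathbf e_n\cdot\mathbf e_m|l\rangle .
$$

In the random phase approximation (RPA), $D$ is replaced by $D^0=u^T\hat D^0u$, where

$$
\hat D^0=(\omega-\hat\omega-\Sigma^0)^{-1},\qquad \Sigma^0_{nm}(\omega)=g^2\sum_jv^{nm}_{jj}(1-f_j)\,G(\omega-E_j), \tag{4}
$$

and $\hat\omega={\rm diag}(\omega_n-i\gamma_n)$. Equation (4) uses the exact confined states, so it already contains the one-electron size effects. Our subject is the many-body correction $\delta D=D-D^0$ and the corresponding change $\delta\alpha$ of the absorption.

## III. Plasmon propagator in a particle of arbitrary shape

The Hamiltonian (3) conserves the number of plasmons plus d-holes, and the probe creates one such excitation. To average over the conduction electrons we use the standard doubling of the fermion space [14]:

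$$
c_j=\sqrt{1-f_j}\,b_j+\sqrt{f_j}\,\tilde b_j^\dagger,\qquad \mathcal L=\sum_jE_j\,(b_j^\dagger b_j-\tilde b_j^\dagger\tilde b_j). \tag{5}
$$

By Wick's theorem, evolution with $\mathcal L$ in the vacuum $|0\rangle$ of $b$ and $\tilde b$ reproduces all conduction-band correlation functions. We call $\tilde b_j^\dagger b_l^\dagger|0\rangle$ a one-pair state.

Eliminating the states that contain a d-hole gives $D=u^TA^{-1}u$, where $u$ now stands for $u\otimes|0\rangle$ and

$$
A=\omega-\hat\omega-\mathcal L-\hat\Sigma,\qquad \hat\Sigma_{nm}=g^2\sum_{jl}v^{nm}_{jl}\;c_j\,G(\omega-\mathcal L)\,c_l^\dagger . \tag{6}
$$

No approximation has been made, so all vertex corrections of the model are included.

The operator $A$ is symmetric, $A^T=A$, in the occupation basis. Also, $\hat\Sigma=g^2B^TGB$, where $B$ is the real operator that converts a plasmon into a d-hole and an electron. Since ${\rm Im}\,G<0$, we have ${\rm Im}\langle x,Ax\rangle\ge\gamma\|x\|^2$ for real $\omega$. The same holds for the restriction of $A$ to the vacuum. Hence

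$$
\|A^{-1}\|\le1/\gamma,\qquad \|\hat D^0\|\le1/\gamma . \tag{7}
$$

Both propagators are analytic for $\eta={\rm Im}\,\omega>-\min(\gamma,\Gamma)$. All bounds below extend to this half-plane with $\gamma\to\gamma+\eta$ and $\Gamma\to\Gamma+\eta$.

Let $w=\hat D^0u$, and let $\mathbf w(\mathbf r)=\sum_nw_n\mathbf e_n(\mathbf r)$ be the corresponding RPA field inside the particle. From Eqs. (4)–(6) we find $Aw=u-y$, with the one-pair state

$$
y=g^2\sum_{njl}\langle j|\mathbf e_n\cdot\mathbf w|l\rangle\sqrt{f_j(1-f_l)}\;G(\omega-E_l)\;|n\rangle\otimes\tilde b_j^\dagger b_l^\dagger|0\rangle . \tag{8}
$$

Thus $A^{-1}u=w+A^{-1}y$. Using $A^T=A$ and $w^Ty=0$, we obtain the exact relations

$$
\delta D=y^TA^{-1}y,\qquad |\delta D|\le\|y\|^2/\gamma . \tag{9}
$$

The state $y$ describes a Raman process that is resonant with the d band. The plasmon creates a d-hole and an electron $l$. An electron $j$ then fills the hole and emits the mode $n$.

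Two constants control this process. The first is the norm $\Lambda$ of the matrix $v^{nm}_{jl}$, acting on the index pairs $(m,l)$. This is the Gram matrix of the functions $\mathbf e_m\psi_l$, so it is positive. The Schwarz inequality, applied to either index, gives

$$
\Lambda\le\min\Big\{\sup_{\mathbf r}\sum_n|\mathbf e_n|^2,\ n_W\Big\},\qquad n_W=\sup_{\mathbf r}\sum_j\psi_j^2 . \tag{10}
$$

The second constant is $J=\sup_{\mathbf r,\omega}\sum_l\psi_l^2(\mathbf r)|G(\omega-E_l)|^2\le n_W/\Gamma^2$, with $\omega$ real. Since $v^2\le\Lambda v$, we have $\sum_{nj}|\langle j|\mathbf e_n\cdot\mathbf w|l\rangle|^2\le\Lambda\int|\mathbf w|^2\psi_l^2\,d\mathbf r$. Therefore, for any vector $w$,

$$
\|y\|^2\le g^4\Lambda J\,\|w\|^2 . \tag{11}
$$

For a fixed finite set of modes, $\Lambda\propto1/V$. Such a truncation can thus never give more than $\delta D=O(R^{-3})$. If only the dipole modes of a sphere are kept, Eq. (8) contains only $j=l$. Then $y=0$ when every $f_j$ is 0 or 1, and the correction vanishes at $T=0$ to all orders.

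To extract the leading term, write $A=A_0-\Phi$, with $A_0^{-1}=\hat D^0(\omega-\mathcal L)$, and put $x=A_0^{-1}y$. The resolvent identity gives

$$
\delta D=y^Tx+x^T\Phi x+(\Phi x)^TA^{-1}(\Phi x). \tag{12}
$$

The first term is

$$
\delta D^{(1)}=g^4\sum_{jl}f_j(1-f_l)\,G^2(\omega-E_l)\sum_{nm}\langle j|\mathbf e_n\cdot\mathbf w|l\rangle\,\hat D^0_{nm}(\omega+E_j-E_l)\,\langle j|\mathbf e_m\cdot\mathbf w|l\rangle . \tag{13}
$$

Commuting $c_l^\dagger$ through $\mathcal L$ in Eq. (6), we find

$$
\Phi_{nm}=g^2\sum_{jl}v^{nm}_{jl}\,\big(c_jc_l^\dagger-\langle c_jc_l^\dagger\rangle\big)\,G(\omega-\mathcal L-E_l). \tag{14}
$$

Acting on the one-pair state $x$, this operator produces three mutually orthogonal parts.

1. **Pair creation.** For each initial pair, the amplitude has the form (8), with a real shift of $\omega$. Antisymmetrizing the two $b$ quanta and the two $\tilde b$ quanta increases the squared norm by at most a factor of 4. By Eq. (11), this part has squared norm at most $4g^4\Lambda J\|x\|^2$.

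2. **Pair annihilation.** Since $\Phi^T=\Phi$, this is the transpose of the map $w\mapsto y$. Its squared norm is at most $g^4\Lambda J\|x\|^2$.

3. **Scattering of $b$ or $\tilde b$.** Insert $G(\omega)=-i\int_0^\infty dt\,e^{i(\omega+E^d+i\Gamma)t}$. At each $t$, each of the two terms is the matrix $v$ multiplied by diagonal factors of modulus at most 1. This part therefore has norm at most $2g^2\Lambda\|x\|/\Gamma$.

Only the third part enters $x^T\Phi x$. With $\|x\|\le\|y\|/\gamma$, Eq. (12) yields

$$
|\delta D-\delta D^{(1)}|\le\frac{\|y\|^2}{\gamma}\,\lambda\,(2+4\lambda+5\kappa),\qquad \lambda=\frac{g^2\Lambda}{\gamma\Gamma},\quad \kappa=\frac{g^2J\Gamma}{\gamma}. \tag{15}
$$

Here $\lambda$ compares the largest mode-mediated hole rate with $\Gamma$, and $\kappa$ compares the interband damping of the plasmon with $\gamma$. Equations (9), (13) and (15) hold for any shape, any distribution $f$ and any number of modes.

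## IV. Interband scattering mediated by all surface modes

### A. Convex particles

Let the particle be convex, with surface area $S$. Let $\delta(\mathbf r)$ be the distance to the surface, and put $\vartheta=\min(1,K\delta)$. We need three estimates.

First, the Dirichlet heat kernel $\rho_s(\mathbf r,\mathbf r')=\langle\mathbf r|e^{s\nabla^2/2m}|\mathbf r'\rangle$ increases with the domain. Comparing with the half-space that is tangent at the nearest surface point, and taking $s=1/W$, we obtain

$$
\sum_j\psi_j^2(\mathbf r)\le2e\,\rho_{1/W}(\mathbf r,\mathbf r)\le2e\Big(\frac{K^2}{4\pi}\Big)^{3/2}\big(1-e^{-K^2\delta^2}\big)\le\frac{K^3}{8}\vartheta^2 . \tag{16}
$$

In particular, $n_W\le K^3/8$ at every size.

Second, Hardy's inequality for a convex domain states that $\int|\psi|^2/\delta^2\le4\int|\nabla\psi|^2$ if $\psi$ vanishes on the boundary [15]. Any $\psi$ in the band therefore satisfies $\|\psi/\vartheta\|^2\le5\|\psi\|^2$. By duality, $\sum_j|\langle j|F\rangle|^2\le5\|\vartheta F\|^2$ for any function $F$. Taking $F=(\mathbf e_n\cdot\mathbf w)\psi_l$ and using Eq. (16) gives

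$$
\sum_{jl}|\langle j|\mathbf e_n\cdot\mathbf w|l\rangle|^2\le\frac{5K^3}{8}\int d\mathbf r\,\vartheta^4\,|\mathbf e_n\cdot\mathbf w|^2 . \tag{17}
$$

Third, every combination $\mathbf e=\sum_nx_n\mathbf e_n$ has harmonic components. The mean-value property on the ball of radius $\delta$ gives $|\mathbf e(\mathbf r)|^2\le3\sum_n|x_n|^2/4\pi\delta^3$. Maximizing over the coefficients $x_n$, we get $\sum_n|\mathbf e_n\cdot\mathbf w|^2\le3|\mathbf w|^2/4\pi\delta^3$.

The level surfaces of $\delta$ are nested and convex, so their areas do not exceed $S$. Moreover, $\int_0^\infty\vartheta^4\delta^{-3}d\delta=K^2$. Summing Eq. (17) over $n$ and using $15/32\pi<0.15$, we arrive at

$$
|\delta D|\le\frac{\|y\|^2}{\gamma}\le0.15\,\frac{g^4K^5}{\gamma\Gamma^2}\;S\,\max_{\mathbf r}|\mathbf w|^2 . \tag{18}
$$

This bound needs no multipole cutoff. For a sphere, $|\mathbf w|^2\le1/\gamma^2V$, and hence

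$$
|\delta D|\le\frac{0.45\,g^4K^5}{\gamma^3\Gamma^2R}. \tag{19}
$$

### B. Spherical particles

For a sphere, rotational symmetry makes $\hat D^0$ diagonal, with entries $D^0_L$, and $\mathbf w=D^0\mathbf u$. Equation (13) becomes $\delta D^{(1)}=(D^0)^2\,\delta\Sigma$, where

$$
\delta\Sigma(\omega)=\frac{g^4}{R^2}\sum_{L\le q_cR}\int_0^W\!\!\int_0^W dE\,dE'\,\mathcal K_L(E,E')\,f(E)[1-f(E')]\,G^2(\omega-E')\,D_L^0(\omega+E-E'). \tag{20}
$$

The positive measure $\mathcal K_L$ is defined by a sum over all hard-wall states,

$$
\mathcal K_L(E,E')=R^2\sum_{Mjl}\langle j|\mathbf e_{LM}\cdot\mathbf u|l\rangle^2\,\delta(E-E_j)\,\delta(E'-E_l).
$$

We find its limit for $R\to\infty$ and $L/R\to q>0$ by the heat-kernel method [16].

The sum $\sum_M\mathbf e_{LM}(\mathbf r)\cdot\mathbf e_{LM}(\mathbf r')$ is rotation invariant, and it is a harmonic polynomial of degree $L-1$ in each argument. Its trace is $2L+1$. These properties fix it:

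$$
\sum_M\mathbf e_{LM}(\mathbf r)\cdot\mathbf e_{LM}(\mathbf r')=\frac{(2L+1)^2}{4\pi R^3}\Big(\frac{rr'}{R^2}\Big)^{L-1}P_{L-1}(\cos\theta). \tag{21}
$$

Averaging over the direction of $\mathbf u$ gives a factor $1/3V$, and spin gives a factor 2. With $z=R-r$, the Laplace transform of $\mathcal K_L$ is

$$
\iint e^{-sE-tE'}\mathcal K_L=\frac{(2L+1)^2}{2\pi R^2}\int_0^Rdz\,\frac{r^2}{R^2}\int d\mathbf r'\Big(\frac{rr'}{R^2}\Big)^{L-1}P_{L-1}(\cos\theta)\,\rho_s(\mathbf r,\mathbf r')\,\rho_t(\mathbf r,\mathbf r'). \tag{22}
$$

Place the origin at the surface point nearest to $\mathbf r$. As $R$ grows, the balls increase to a half-space, and $\rho_s$ increases to the half-space kernel $\rho_s^+$. The power in Eq. (22) tends to $e^{-q(z+z')}$. By the Mehler–Heine formula, $P_{L-1}\to J_0(qx)$, where $x$ is the lateral separation. The integrand is bounded by $e^{-(L-1)z/R}$ times two free Gaussian kernels. By dominated convergence, Eq. (22) tends to

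$$
\frac{2q^2}{\pi}\int dz\,dz'\,d^2x\;e^{-q(z+z')}J_0(qx)\,\rho_s^+\rho_t^+ .
$$

Expanding $\rho^+$ in the states $e^{i\mathbf k\cdot\mathbf x}\sin pz$, with energies $E_{\mathbf kp}=(k^2+p^2)/2m$, shows that this is the Laplace transform of

$$
\mathcal K(q;E,E')=\frac{2q^2}{\pi}\int\frac{d^2k}{(2\pi)^2}\int_0^\infty\!dp\,dp'\,M^2\,\delta(E-E_{\mathbf kp})\,\delta(E'-E_{\mathbf k+\mathbf q,p'}), \tag{23}
$$

where

$$
M=\frac2\pi\int_0^\infty dz\,e^{-qz}\sin pz\,\sin p'z=\frac{4qpp'/\pi}{[q^2+(p-p')^2][q^2+(p+p')^2]} .
$$

We now use the continuity theorem for Laplace transforms of positive measures [17]. If the transforms converge for all $s,t>0$, so do the integrals of any bounded, compactly supported function whose discontinuities have zero limiting measure. The limit (23) has a density, so the band edge and any steps in $f$ are allowed.

The same argument with a single heat kernel applies to $\Sigma^0$ in Eq. (4). The radial weight of $|\mathbf e_{LM}|^2$ tends to $2qe^{-2qz}dz$, and the average of $2\sin^2pz$ with this weight is $p^2/(p^2+q^2)$. Hence $D_L^0\to D^0(q;\omega)$, with

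$$
\frac1{D^0(q;\omega)}=\omega-\omega_\infty+i\gamma(q)-2g^2\!\int_{E_{\mathbf kp}\le W}\!\frac{d^2k\,dp}{(2\pi)^3}\,\frac{p^2}{p^2+q^2}\,[1-f(E_{\mathbf kp})]\,G(\omega-E_{\mathbf kp}), \tag{24}
$$

where $p$ takes both signs. The convergence is uniform on bounded frequency sets, because the frequency derivatives are uniformly bounded.

It remains to justify the sum over $L$. Insert Eq. (21) at $\mathbf r=\mathbf r'$ into Eq. (17). The bound $\vartheta\le1$ shows that the weight of $\mathcal K_L$ within the band is at most ${\rm const}\times L/R$. The bound $\vartheta\le K(R-r)$ shows that it is at most ${\rm const}\times(R/L)^3$. The sum $R^{-1}\sum_L$ therefore converges to an integral over $q$, by dominated convergence:

$$
\lim_{R\to\infty}R\,\delta\Sigma(\omega)=g^4\int_0^{q_c}\!dq\int_0^W\!\!\int_0^W\!dE\,dE'\,\mathcal K(q;E,E')\,f(E)[1-f(E')]\,G^2(\omega-E')\,D^0(q;\omega+E-E'). \tag{25}
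$$

Equation (25) is the explicit $1/R$ coefficient to first order in the hole self-energy. By Eqs. (10) and (21), $\Lambda\le q_c^3/3\pi+o(1)$. The error bound (15) is thus smaller than the bound (19) by a factor $O(q_c^3)$, uniformly for large $R$ and at fixed interband coupling.

## V. Surface plasmon optical dynamics

We now show that the $1/R$ law holds for the exact absorption, even when $\lambda$ is not small. Define the total scattering weight

$$
C_f=\int_0^{q_c}dq\int_0^W\!\!\int_0^WdE\,dE'\,\mathcal K(q;E,E')\,f(E)[1-f(E')] . \tag{26}
$$

For any $E,E'>0$, the kernel (23) is positive at small $q$. Hence $C_f>0$ unless the band is completely empty or completely full. In particular, $C_f>0$ for a Fermi sea at $T=0$.

Our main result is the following. *Consider a sphere with $C_f>0$, any coupling $g\neq0$ and any cutoff $0<q_c\le\infty$. For every interval $I=[\omega_a,\omega_b]$ with $0<\omega_a<\omega_b$, there are constants $c_1,c_2>0$ such that, for all sufficiently large $R$,*

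$$
\frac{c_1}{R}\le\int_I|\delta\alpha(\omega)|\,d\omega\le\frac{c_2}{R}. \tag{27}
$$

The upper bound follows from Eq. (19). For the lower bound we use the fact that the expansion (12) is always controlled at large imaginary frequency, and then pass to the real axis by analyticity.

Put $F_R(\omega)=R\,\delta D(\omega)$. These functions are analytic for $\eta>-\min(\gamma,\Gamma)$, and Eq. (19) gives

$$
|F_R|\le\frac{0.45\,g^4K^5}{(\gamma+\eta)^3(\Gamma+\eta)^2}. \tag{28}
$$

Suppose that the lower bound fails. Then $\int_I|{\rm Im}F_R|\,d\omega\to0$ along some sequence $R\to\infty$. By Montel's theorem, a subsequence converges locally uniformly to an analytic function $F$, and ${\rm Im}F=0$ on $I$.

It follows that $F(\omega)=F(\omega^*)^*$ in a strip around the real axis. So $F$ extends by reflection to an entire function. By Eq. (28), this function is bounded and vanishes at $i\infty$. Liouville's theorem gives $F\equiv0$.

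Now take $\omega=i\eta$ with $\eta$ large. Both $\lambda$ and $\kappa$ are at most $g^2n_W/(\gamma+\eta)(\Gamma+\eta)$. By Eqs. (15) and (18), $F_R$ differs from $R(D^0)^2\delta\Sigma$ by $O(\eta^{-7})$, uniformly in $R$. Also, $\omega D^0\to1$ as $\eta\to\infty$, uniformly for large $R$. In Eq. (25), each of the three propagators multiplied by $\omega$ is bounded by 1 and tends to 1. Therefore

$$
\lim_{\eta\to\infty}(i\eta)^5F(i\eta)=g^4C_f>0 . \tag{29}
$$

This contradicts $F\equiv0$ and proves Eq. (27).

The pump–probe signal is the difference between the spectra for the distribution $f$ at a given delay and the distribution $f_r$ before the pump. The same argument applies to the difference of the two functions $F_R$, with $C_f-C_{f_r}$ replacing $C_f$ in Eq. (29). *Thus the many-body correction to the differential absorption also obeys Eq. (27) whenever $C_f\ne C_{f_r}$.* No thermalization is required.

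## VI. Long-wavelength modes and estimates

The local description of the surface modes is most reliable for $q\ll k_F$. We therefore evaluate Eq. (23) to leading order in $q/k_F$, for energies near $E_F$.

In this range $M\simeq q/\pi Q^2$, where $\mathbf Q=(\mathbf q,p'-p)$, and the energy transfer is $E'-E\simeq\mathbf v_F\cdot\mathbf Q$. The Fermi-surface average of its delta function is $1/2v_FQ$ for $|E'-E|<v_FQ$, and zero otherwise. With the density of states $\nu=mk_F/\pi^2$, we obtain

$$
\mathcal K\simeq\frac{\nu q^4}{2\pi^2v_F}\int_{v_FQ>|E'-E|}\frac{d(p'-p)}{Q^5}=\frac{2\nu}{3\pi^2v_F}\,\varphi\Big(\frac{E'-E}{qv_F}\Big). \tag{30}
$$

Here $\varphi(\zeta)=1$ for $|\zeta|\le1$. For $|\zeta|>1$, $\varphi=1-\tfrac32\tau+\tfrac12\tau^3$, with $\tau=\sqrt{1-\zeta^{-2}}$.

Equation (25) can then be written in terms of a hole self-energy $\Sigma_h$, as $\delta\Sigma=g^2\nu\int dE'[1-f(E')]\,G^2(\omega-E')\,\Sigma_h$, where

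$$
\Sigma_h(\omega,E')\simeq\frac{8d^2}{3\pi v_FR}\int_0^{q_c}dq\int dE\;\varphi\Big(\frac{E'-E}{qv_F}\Big)\frac{f(E)}{\epsilon_q(\omega+E-E')}. \tag{31}
$$

The function $\epsilon_q=\xi/D^0(q;\omega)$ reduces to $\epsilon+\epsilon_m$ as $q\to0$. The corresponding correction in Eq. (1) is $\delta\epsilon_s=-\xi\,\delta\Sigma$.

For comparison, the $L=1$ term of Eq. (20) gives

$$
\Sigma_h^{\rm dip}(\omega,E')=\frac{3d^2}{R^3}\,\frac{f(E')}{\epsilon_s(\omega)}. \tag{32}
$$

This is the self-energy of Ref. [3], evaluated with the RPA $\epsilon_s$, up to a numerical polarization factor.

Besides the power of $R$, Eqs. (31) and (32) differ in two ways. First, the dipole term requires the level $E'$ reached by the probe to be partly occupied, whereas in Eq. (31) the hole can be filled from other levels. The scattering therefore affects the linear spectrum as well as the heated one. Second, the dipole term follows the SP peak as $\omega$ varies, whereas Eq. (31) integrates the flat-surface resonance over the occupied states.

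For a thermal distribution, Eqs. (26) and (30) give

$$
C_f\simeq\frac{\nu}{3\pi^2v_F}\int_0^{q_c}\!dq\int_{-\infty}^{\infty}\!dx\;\varphi\Big(\frac{x}{qv_F}\Big)\,x\coth\frac{x}{2T}\;\simeq\;\frac{\nu v_Fq_c^3}{6\pi^2}+\frac{2\nu q_cT^2}{9v_F}, \tag{33}
$$

where the last form holds for $T\ll q_cv_F$. The integral increases strictly with $T$. At this order in $q_c/k_F$, any heating therefore satisfies the condition $C_f\neq C_{f_r}$.

In the same normalization, the dipole channel has weight $3\nu T/4\pi R^2$. The ratio of the thermal term in Eq. (33) to this weight is $8\pi q_cR^2T/27v_F$. For Cu we take $v_F\simeq1.03$ eV nm, $T=800$ K and $q_c=\omega_s/v_F\simeq2.1$ nm$^{-1}$, where $\omega_s\simeq2.2$ eV is the SP frequency. The ratio is then about $0.13\,(R/{\rm nm})^2$, or about 50 at $R=20$ nm.

This estimate compares scattering weights, not peak heights. The flat-surface limit is expected to be accurate for $R\gtrsim v_F/T\simeq15$ nm. Extrapolated to smaller sizes, the ratio reaches unity near 3 nm, close to the radius of the particles in Ref. [2]. For such particles the finite sum (20) should be used.

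## VII. Conclusions

We have studied the scattering of d-holes by all the surface modes of a noble-metal nanoparticle. For a sphere, the resulting many-body correction to the absorption is of order exactly $1/R$, at any coupling and on every frequency interval. The same holds for the differential absorption when the pump changes the weight $C_f$. The dipole channel alone is of order $R^{-3}$ at most and vanishes at zero temperature, while the full correction does not. The $1/R$ law holds for any fixed cutoff $q_c$, so it does not rely on modes of atomic wavelength.

These results apply to the Hamiltonian (3). It omits counter-rotating terms, bulk modes, and the intraband Coulomb coupling of the carriers, including the screening of the conduction-band pair. These may add further terms of order $1/R$. For nonspherical particles we have obtained the general expression (13) and the bounds (15) and (18), but no lower bound. The coefficient of $1/R$ is known only to first order in the hole self-energy, and the constants in our bounds are too crude to certify its numerical accuracy for Cu. A quantitative comparison with experiment will require evaluating Eq. (20) with realistic bands.
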